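\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\om{\omega}
\def\si{\sigma}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Reimer's inequality for randomly drawn permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reimer's inequality \cite{R00} bounds the probability that two arbitrary events in a product space occur
disjointly by the product of their probabilities. For non-product measures, results of this kind have
mostly required increasing events, as in the theorem of van den Berg and Jonasson \cite{BJ12} on random
subsets of fixed size.

We prove an inequality for {\em all} events of a uniformly random permutation of $n$ points. If the
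witnesses have sizes at most $k$ and $l$, Reimer's bound holds up to the factor $q^{-2}$, where
$q=\binom{n-k}{l}/\binom{n}{l}$. No factor below $q^{-1}$ is possible, so the bound holds with a factor
$1+o(1)$ exactly when $kl=o(n)$. The result carries over to random perfect matchings.

The proof represents two independent permutations as opposite vertices of a random cube. The same
representation gives versions for permutations of the dual inequality of Kahn, Saks and Smyth, of
Rudich's conjecture, and of the Aaronson--Ambainis influence inequality.
\end{abstract}

\section{Introduction and statement of results}

The following situation shows the kind of question we are concerned with.

\smallskip\noindent
{\bf Example.}
A thousand guests are placed on a thousand seats, uniformly at random. Two photographers each bring a
list of pictures they would like to take. A picture on such a list names at most three guests, together
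with the seat that each of them must occupy. The lists may be very long, and are otherwise arbitrary.
Each photographer wants to take one picture from her list, and no guest is willing to pose twice.

If the guests chose their seats independently, Reimer's inequality would bound the probability that
both photographers succeed by the product of the probabilities that each would succeed alone. For a
seating plan this is false: there are lists for which the ratio exceeds $1.009$.
Theorem \ref{main} below shows that, whatever the lists, the ratio is less than $1.019$.

\subsection{Definitions, statement of results, and background}

Write $[n]=\{1,\dots,n\}$. For $x\in\{0,1\}^m$ and $S\subset[m]$, let $[x]_S$ be the set of all
$y\in\{0,1\}^m$ that agree with $x$ on $S$. For $A,B\subset\{0,1\}^m$, the event that $A$ and $B$ occur
disjointly is
$$A\square B=\{x:\ [x]_S\subset A \text{ and } [x]_{S'}\subset B \text{ for some disjoint } S,S'\}.$$
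The next theorem is due to van den Berg and Kesten \cite{BK85} for increasing events, and to Reimer
\cite{R00} in general.

\begin{thm}\label{bkr}
Every product measure $\mu$ on $\{0,1\}^m$ satisfies $\mu(A\square B)\le\mu(A)\mu(B)$ for all events
$A$ and $B$.
\end{thm}

For increasing events, van den Berg and Jonasson \cite{BJ12} proved the same inequality for a uniformly
drawn subset of fixed size. Further measures were treated by van den Berg and Gandolfi \cite{BG13}, and
by M\'esz\'aros \cite{M20}, who considers a set of vertices determined by a random matching. In this paper
we ask what remains of Theorem \ref{bkr} for a random permutation, with no assumption on the events.

Let $P$ be the uniform measure on the symmetric group $S_n$. Products are compositions, so that
$(\om\si)(i)=\om(\si(i))$. Thinking of permutation matrices, we call the arguments of a permutation
{\em rows} and its values {\em columns}. For $\om\in S_n$ and $K\subset[n]$ put
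$$[\om]_K=\{\si\in S_n:\ \si(i)=\om(i)\text{ for all } i\in K\}.$$
We call $K$ a {\em witness} for $A\subset S_n$ at $\om$ if $[\om]_K\subset A$. Let $A\square_{k,l}B$ be
the set of all $\om$ at which $A$ and $B$ have disjoint witnesses, of sizes at most $k$ and $l$
respectively.

For $k+l\le n$, let
$$q_n(k,l)=\binom{n-k}{l}\Big/\binom{n}{l}=\frac{(n)_{k+l}}{(n)_k\,(n)_l},$$
where $(n)_k=n(n-1)\cdots(n-k+1)$. This is the probability that a random $l$-subset of $[n]$ misses a
given $k$-subset. It is decreasing in $k$ and $l$, and
\begin{equation}\label{qbounds}
1-kl/n\le q_n(k,l)\le e^{-kl/n}.
\end{equation}
If $K,L$ are disjoint sets of sizes $k,l$, and $A=[\om]_K$, $B=[\om]_L$, then
\begin{equation}\label{lower}
P(A\square_{k,l}B)=q_n(k,l)^{-1}P(A)P(B).
\end{equation}
So some correction factor is needed. Our main result is that the square of this one is always enough.

\begin{thm}\label{main}
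For all $n$, all $k,l$ with $k+l\le n$, and all $A,B\subset S_n$,
\begin{equation}\label{main-eq}
P(A\square_{k,l}B)\le q_n(k,l)^{-2}\,P(A)P(B).
\end{equation}
If $k+l=n$, the exponent $-2$ can be replaced by $-1$.
\end{thm}

By \eqref{qbounds} and \eqref{lower}, the best constant in \eqref{main-eq} tends to $1$ if and only if
$kl/n\to0$, and it stays bounded only if $kl=O(n)$. Its logarithm is determined within a factor $2$ for
all $n,k,l$. We do not determine its exact value, except when $k+l=n$.

The method has two further consequences. Kahn, Saks and Smyth \cite{KSS11} proved a dual of Theorem
\ref{bkr}, which concerns two independent configurations, and used it to prove a conjecture of Rudich.
Let $A\diamond_{k,l}B$ be the set of pairs $(\om,\si)$ for which there are a witness $K$ for $A$ at $\om$
and a witness $L$ for $B$ at $\si$ with
$$|K|\le k,\qquad |L|\le l,\qquad K\cap L=\emptyset,\qquad \om(K)\cap\si(L)=\emptyset.$$

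\begin{thm}\label{dual}
For all $n,k,l$ and all $A,B\subset S_n$,
$$\Big(1-\frac{3kl}{n}\Big)\,(P\times P)(A\diamond_{k,l}B)\le P(A\cap B).$$
\end{thm}

Aaronson and Ambainis \cite{AA14} conjectured that a bounded polynomial of low degree on the cube has an
influential variable. This was recently proved by Turturean \cite{T26}, through a strengthening of
Reimer's argument (see also \cite{BDST26}). A function on $S_n$ has {\em degree at most $d$} if it is a
polynomial of degree at most $d$ in the indicators of the events $\{\om(i)=j\}$. The influences of row
$i$ and column $j$ are
$$I_i(f)=\E\,|f(\om)-f(\om\,(i\ i'))|,\qquad J_j(f)=\E\,|f(\om)-f((j\ j')\,\om)|,$$
where $\om$, $i'\ne i$ and $j'\neq j$ are independent and uniform.

\begin{thm}\label{infl}
There is a constant $c>0$ such that, for all $n$ and $d$, every non-constant $f:S_n\to[0,1]$ of degree at
most $d$ has a row or a column with influence at least
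$$\frac{c\,\Var(f)^2}{d^4\log(d/\Var(f))}.$$
\end{thm}

Section \ref{sect-reimer} recalls the lemma of Reimer on which Theorems \ref{main} and \ref{dual} rest.
Section \ref{sect-proof} contains the proof of Theorem \ref{main}. In Section \ref{sect-ext} we pass to
random matchings and prove Theorems \ref{dual} and \ref{infl}.

\medskip\noindent
{\bf Remarks and discussion:}\\
(a) The example is the case $n=1000$, $k=l=3$. Here $A$ and $B$ are the events that the seating plan
allows some picture from the first, respectively the second, list.\\
(b) The plan of the proof comes from \cite{BJ12}. There the coordinates are paired at random, each pair
is encoded as one bit, Reimer's lemma is applied to the resulting cube, and the outcome is averaged over
the pairings. For permutations a single pairing is not enough, because opposite vertices of the cube then
differ by an involution and are not independent. The new step is to pair both the rows and the columns,
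in a correlated way which makes opposite vertices exactly independent. It uses the classical fact that
every permutation is a product of two involutions.\\
(c) The usual reduction to Reimer's lemma \cite{R00,BJ12,BG13} would condition on the unordered pairs
$\{\om(i),\si(i)\}$. This leaves one bit for each cycle of $\om^{-1}\si$. The probability that no cycle
meets both witnesses is $1/\binom{k+l}{k}$, so this route gives the constant $\binom{k+l}{k}$, however
large $n$ is. We know of no earlier inequality for arbitrary events on $S_n$ with a constant tending
to $1$.\\
(d) Dafni et al.\ \cite{DFLLV21} relate degree, certificates and decision trees for {\em Boolean}
functions on $S_n$. Theorem \ref{infl} concerns bounded functions, for which their results give no such
bound. For subsets of fixed size and constant density, an analog follows from \cite{T26} and work of
Girish, Mittal, Nehoran and Raz, as explained in \cite{T26}. Columns cannot be left out of Theorem
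\ref{infl}: the indicator of $\{\om^{-1}(1)\le n/2\}$ has degree $1$, and all its row influences are
$O(1/n)$.

\subsection{Reimer's lemma on opposite vertices}\label{sect-reimer}

For $x\in\{0,1\}^m$ let $\bar x=(1-x_1,\dots,1-x_m)$, and for $B\subset\{0,1\}^m$ let
$\bar B=\{\bar x:x\in B\}$. The following is the central result of \cite{R00}, in the form in which it is
stated in \cite{BJ12}.

\begin{prop}[Reimer]\label{reimer}
For all $m$ and all $A,B\subset\{0,1\}^m$,
$$|A\square B|\le|A\cap\bar B|.$$
\end{prop}

\section{Proof of Theorem \ref{main}}\label{sect-proof}

\subsection{An analog of Proposition \ref{reimer} for permutations}

An {\em involution} is a permutation $\be$ with $\be^2=\mathrm{id}$; the identity is allowed. Its cycles
of length two are called its {\em pairs}. Let $H_\be$ be the group generated by the corresponding
transpositions. The elements of $H_\be$ are involutions, and they commute with $\be$.

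We consider triples $(\ga,\om,\be)$, where $\om\in S_n$ and $\ga,\be$ are involutions. Such a triple
{\em separates} the disjoint sets $K,L\subset[n]$ if no pair of $\be$ meets both $K$ and $L$, and no pair
of $\ga$ meets both $\om(K)$ and $\om(L)$. A probability measure $\mu$ on triples is {\em balanced} if
$$\mu(\ga,s\om t,\be)=\mu(\ga,\om,\be)\qquad\text{for all } s\in H_\ga,\ t\in H_\be.$$

\begin{prop}\label{analog}
Let $\mu$ be balanced and let $A,B\subset S_n$. Let $U$ be the set of triples $(\ga,\om,\be)$ which
separate some disjoint witnesses for $A$ and $B$ at $\om$. Then
$$\mu(U)\le\mu(\om\in A,\ \ga\om\be\in B).$$
\end{prop}

The second ingredient is the choice of $\mu$. Part (iii) is needed only in Section \ref{sect-ext}.

\begin{prop}\label{measure}
For every $n$ there is a balanced measure $\mu$ with the following properties, where $\si=\ga\om\be$.
\begin{itemize}
\item[(i)] The permutations $\om$ and $\si$ are independent and uniform.
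\item[(ii)] Let $K,L$ be disjoint sets of sizes $k,l$. Given $\om$, the probability that the triple
separates $K$ and $L$ is at least $q_n(k,l)^2$. If $k+l=n$, it is at least $q_n(k,l)$.
\item[(iii)] Given $(\om,\si)$, the point $\be(i)$ is uniform on the cycle of $\om^{-1}\si$ through $i$,
and $\ga(j)$ is uniform on the cycle of $\si\om^{-1}$ through $j$. Each of $\be$ and $\ga$ is independent
of $\om$, and contains any given pair with probability at most $1/n$.
\end{itemize}
\end{prop}

\subsection{Proof that Propositions \ref{analog} and \ref{measure} imply Theorem \ref{main}}

\begin{proof}
Let $C\subset S_n$, and suppose that for each $\om\in C$ we have chosen disjoint witnesses $K_\om$ for
$A$ and $L_\om$ for $B$. Take $\mu$ from Proposition \ref{measure}. A triple with $\om\in C$ which
separates $K_\om$ and $L_\om$ belongs to $U$. Using (ii), Proposition \ref{analog} and (i), we get
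\begin{equation}\label{weighted}
\sum_{\om\in C}P(\om)\,q_n(|K_\om|,|L_\om|)^2\ \le\ \mu(U)\ \le\ P(A)P(B).
\end{equation}
Now take $C=A\square_{k,l}B$. Since $k+l\le n$, we can enlarge the witnesses to disjoint sets of sizes
exactly $k$ and $l$, and \eqref{main-eq} follows. For $k+l=n$, use the last statement of (ii).
\end{proof}

\subsection{Proof of Proposition \ref{analog}}\label{sect-cube}

\begin{proof}
Fix a triple $(\ga,\om_0,\be)$. Let $\mathcal S$ be the disjoint union of the set of pairs of $\ga$ and
the set of pairs of $\be$. We call its elements {\em switches}. For $x\in\{0,1\}^{\mathcal S}$, let
$\ga^x$ be the product of those transpositions $e$ of $\ga$ for which $x_e=1$, and define $\be^x$ in the
same way. The encoding we use is
$$T:\{0,1\}^{\mathcal S}\to S_n,\qquad T(x)=\ga^x\,\om_0\,\be^x.$$
It need not be injective. Since $\ga^{\bar x}=\ga\ga^x$ and $\be^{\bar x}=\be^x\be$, we have
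\begin{equation}\label{opposite}
T(\bar x)=\ga\,T(x)\,\be.
\end{equation}

For $\om\in S_n$ and $K\subset[n]$, let $\mathcal S(\om,K)$ consist of the pairs of $\be$ that meet $K$
and the pairs of $\ga$ that meet $\om(K)$. We claim that
\begin{equation}\label{local}
T\big([x]_{\mathcal S(\om,K)}\big)\subset[\om]_K\qquad\text{if } \om=T(x).
\end{equation}
Indeed, let $y$ agree with $x$ on $\mathcal S(\om,K)$, and let $z=x+y \pmod 2$. Then
$T(y)=\ga^z\om\be^z$. Here $\be^z$ fixes every point of $K$, and $\ga^z$ fixes every point of $\om(K)$.
So $T(y)$ agrees with $\om$ on $K$.

Suppose that $\om=T(x)$ and $(\ga,\om,\be)\in U$, with witnesses $K$ and $L$. Separation means that
$\mathcal S(\om,K)$ and $\mathcal S(\om,L)$ are disjoint. Hence $x\in T^{-1}(A)\square T^{-1}(B)$ by
\eqref{local}. Proposition \ref{reimer} and \eqref{opposite} give
\begin{equation}\label{onecube}
|\{x:(\ga,T(x),\be)\in U\}|\ \le\ |\{x:T(x)\in A,\ \ga T(x)\be\in B\}|.
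\end{equation}

It remains to average. For fixed $\ga$, $\be$ and $x$, the map $\om_0\mapsto\ga^x\om_0\be^x$ is a
bijection of $S_n$, and it preserves $\mu(\ga,\cdot\,,\be)$ because $\mu$ is balanced. Therefore:
\begin{equation}\label{resample}
\begin{array}{l}
\text{if $(\ga,\om_0,\be)$ is drawn from $\mu$, and then $x$ is drawn uniformly,}\\
\text{then $(\ga,T(x),\be)$ has distribution $\mu$.}
\end{array}
\end{equation}
Divide \eqref{onecube} by $2^{|\mathcal S|}$ and take the expectation over $(\ga,\om_0,\be)$. By
\eqref{resample}, the result is the desired inequality.
\end{proof}

\subsection{Proof of Proposition \ref{measure}}\label{sect-measure}

Let $\rho\in S_n$. A {\em reflection} of $\rho$ is a permutation $\be$ which maps each cycle of $\rho$
onto itself and satisfies $\be\rho=\rho^{-1}\be$. Identify a cycle of length $\ell$ with
$\mathbb Z/\ell\mathbb Z$, in such a way that $\rho(u)=u+1$. On this cycle the condition says that
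$\be(u)=c-u$ for one of the $\ell$ possible constants $c$. The permutation $\al=\rho\be$ is then given by
$\al(u)=c+1-u$. So $\al$ and $\be$ are involutions, both preserve every cycle of $\rho$, and
$$\rho=\al\be.$$

\begin{proof}[Proof of Proposition \ref{measure}]
Draw $\rho$ uniformly from $S_n$, draw $\be$ uniformly from the reflections of $\rho$, and put
$\al=\rho\be$. Let $\nu$ be the distribution of $(\al,\be)$. The construction does not depend on the
names of the points, so
\begin{equation}\label{conj}
\nu(t^{-1}\al t,\,t^{-1}\be t)=\nu(\al,\be)\qquad\text{for all } t\in S_n.
\end{equation}
Draw $\om$ uniformly and independently of $(\al,\be)$, and put $\ga=\om\al\om^{-1}$. Let $\mu$ be the
distribution of $(\ga,\om,\be)$, that is,
$$\mu(\ga,\om,\be)=\frac1{n!}\,\nu(\om^{-1}\ga\om,\,\be).$$

If $s\in H_\ga$ and $t\in H_\be$, then $s$ commutes with $\ga$ and $t$ commutes with $\be$. Hence
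$$\big((s\om t)^{-1}\ga(s\om t),\ \be\big)=\big(t^{-1}(\om^{-1}\ga\om)t,\ t^{-1}\be t\big),$$
and \eqref{conj} shows that $\mu$ is balanced. Part (i) holds because $\si=\om\al\be=\om\rho$.

For (ii), let $\Gamma$ be the graph on $[n]$ whose edges are the pairs of $\al$ and the pairs of $\be$. It
is independent of $\om$, and the triple separates $K$ and $L$ if and only if no edge of $\Gamma$ joins
$K$ to $L$. The components of $\Gamma$ are the cycles of $\rho$, regarded as sets, and all degrees are at
most $2$. So each component is a path or a circuit. We can therefore choose a permutation $\tau_0$, with
the same cycle type as $\rho$, such that each edge of $\Gamma$ has the form $\{i,\tau_0(i)\}$.

Now relabel the points by an independent uniform permutation. By \eqref{conj}, this does not change the
distribution of $\Gamma$. It turns $\tau_0$ into a permutation $\tau$ which is uniform on $S_n$, since its
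distribution is invariant under conjugation and its cycle type is that of $\rho$. Thus the probability of
separation is at least
\begin{equation}\label{twoevents}
P\big(\tau(K)\cap L=\emptyset,\ \tau(L)\cap K=\emptyset\big).
\end{equation}

Each of the two events in \eqref{twoevents} has probability $q_n(k,l)$. If $k+l=n$, the two events are
the same. In general, let $Z=|\tau(K)\setminus K|$ and $g(Z)=q_{n-k}(Z,l)$, with $g(Z)=0$ if $Z+l>n-k$.
Given $Z$, the set $\tau(K)\setminus K$ is a uniform $Z$-subset of $[n]\setminus K$, so the first event
has conditional probability $g(Z)$. Given $\tau(K)$, the set $\tau(L)$ is a uniform $l$-subset of
$[n]\setminus\tau(K)$, and the latter set contains $Z$ points of $K$. So the second event has conditional
probability $g(Z)$, given $\tau(K)$. Hence \eqref{twoevents} equals
$$\E\,g(Z)^2\ \ge\ (\E\,g(Z))^2=q_n(k,l)^2.$$

For (iii), the formulas $\be(u)=c-u$ and $\al(u)=c+1-u$ show that, given $\rho$, each of $\be(i)$ and
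$\al(i)$ is uniform on the cycle through $i$. As $\rho=\om^{-1}\si$ and $\om\rho\om^{-1}=\si\om^{-1}$,
this gives the first statement. By construction $\be$ is independent of $\om$. By \eqref{conj}, given
$\om$, the involution $\ga$ is distributed as $\al$. Finally, $\rho$ fixes $i$ with probability $1/n$, so
$\be$ fixes $i$ with probability at least $1/n$. By \eqref{conj}, the other $n-1$ values of $\be(i)$ are
equally likely, so each has probability at most $1/n$. The same holds for $\al$.

This proves Proposition \ref{measure}, and with it Theorem \ref{main}.
\end{proof}

\section{Some extensions of Theorem \ref{main}}\label{sect-ext}

\subsection{Several events, random matchings, and products}

Let $k_1+\dots+k_s\le n$, and let $C_s$ be the event that $A_1,\dots,A_s$ have pairwise disjoint witnesses
of sizes at most $k_1,\dots,k_s$. The union of the first $s-1$ of these is a witness for $C_{s-1}$. So
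Theorem \ref{main} gives, by induction,
$$P(C_s)\le\left(\frac{(n)_{k_1}\cdots(n)_{k_s}}{(n)_{k_1+\dots+k_s}}\right)^2P(A_1)\cdots P(A_s).$$

Next let $n$ be even, and let $A$ and $B$ be events for a uniform perfect matching of $[n]$. This is the
setting of the configuration model for random graphs with given degrees. A witness for $A$ is now a set
of edges of the matching whose presence implies $A$. The matching can be generated as
$\{\om(1),\om(2)\},\{\om(3),\om(4)\},\dots$, and a witness with $k$ edges then becomes a witness with
$2k$ rows. Hence, for $2k+2l\le n$, the probability that $A$ and $B$ have disjoint witnesses with at most
$k$ and $l$ edges is at most
$$q_n(2k,2l)^{-2}\,P(A)P(B).$$
Similarly, a uniformly random rearrangement of a word $(c_1,\dots,c_n)$ can be generated as
$(c_{\om(1)},\dots,c_{\om(n)})$. So \eqref{main-eq} holds for all events when sampling without
replacement from an urn of any composition.

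For a product $S_{n_1}\times\dots\times S_{n_s}$, a witness is a tuple $(K_1,\dots,K_s)$. Draw an
independent triple for each factor, and use the cube indexed by the switches of all these triples. The
proof then gives \eqref{weighted} with the weight $\prod_h q_{n_h}(|K_h|,|L_h|)^2$.

\subsection{The dual inequality and Rudich's conjecture}

In Theorem \ref{dual} the witnesses depend on both $\om$ and $\si$. So we need switches which are
unlikely to join two given points even when both permutations are known. We obtain them by passing
through a random intermediate permutation, a device familiar from Valiant's randomized routing.

\begin{proof}[Proof of Theorem \ref{dual}]
Let $D\subset S_n\times S_n$. Suppose that for each $(\om,\si)\in D$ we have chosen a witness $K$ for $A$
at $\om$ and a witness $L$ for $B$ at $\si$, with $K\cap L=\om(K)\cap\si(L)=\emptyset$. We prove that
\begin{equation}\label{dualw}
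\sum_{(\om,\si)\in D}P(\om)P(\si)\Big(1-\frac{3|K||L|}{n}\Big)\le P(A\cap B),
\end{equation}
which implies the theorem.

Draw two independent triples $(\ga_h,\om_h,\be_h)$, $h=1,2$, from $\mu$. Put $\si_h=\ga_h\om_h\be_h$,
$\om=\om_1\om_2$ and $\si=\si_1\si_2$. By Proposition \ref{measure}(i), the pair $(\om,\si)$ is uniform
on $S_n\times S_n$, even conditionally on either one of the two triples. Use the cube indexed by the
switches $\mathcal S_1\sqcup\mathcal S_2$ of both triples, with the encoding $T(x)=T_1(x)T_2(x)$.

Consider a vertex $x$ with $T_h(x)=\om_h$, so that $T_h(\bar x)=\si_h$, and suppose $(\om,\si)\in D$. Put
$$S=\mathcal S_2(\om_2,K)\cup\mathcal S_1(\om_1,\om_2(K)),\qquad
S'=\mathcal S_2(\si_2,L)\cup\mathcal S_1(\si_1,\si_2(L)).$$
By \eqref{local}, $T([x]_S)\subset A$ and $T([\bar x]_{S'})\subset B$. So if $S$ and $S'$ are disjoint,
then $x\in T^{-1}(A)\square\overline{T^{-1}(B)}$. By Proposition \ref{reimer}, this last set has at most
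$|T^{-1}(A\cap B)|$ elements. Averaging by means of \eqref{resample}, we get
\begin{equation}\label{dualcube}
(\mu\times\mu)\big((\om,\si)\in D,\ S\cap S'=\emptyset\big)\le P(A\cap B).
\end{equation}

If $S$ and $S'$ have a switch in common, then at least one of the sets
\begin{equation}\label{three}
\be_2(K)\cap L,\qquad \om_2(K)\cap\si_2(L),\qquad \ga_1\om(K)\cap\si(L)
\end{equation}
is non-empty. To see this, go through the four kinds of switch.
\begin{itemize}
\item A common pair of $\be_2$ gives a point of the first set, because $K\cap L=\emptyset$.
\item A common pair of $\ga_2$ gives a point of the second set, or of $\ga_2\om_2(K)\cap\si_2(L)$. The
latter is the image of the first set under $\si_2$.
\item A common pair of $\be_1$ gives a point of the second set, or of $\be_1\om_2(K)\cap\si_2(L)$. The
image of the latter under $\si_1$ is the third set.
\item A common pair of $\ga_1$ gives a point of the third set, because $\om(K)\cap\si(L)=\emptyset$.
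\end{itemize}
Now condition on $(\om,\si)$. This fixes $K$ and $L$, and each triple separately still has distribution
$\mu$. By Proposition \ref{measure}(i) and (iii), each set in \eqref{three} is non-empty with conditional
probability at most $|K||L|/n$. Together with \eqref{dualcube}, this proves \eqref{dualw}.
\end{proof}

As in \cite{KSS11}, a statement of the type conjectured by Rudich follows. We regard a permutation as the
set of its entries $(i,\om(i))$. A {\em partial permutation} is a subset of such a set.

\begin{cor}
Let $\mathcal F$ be a family of partial permutations, each with at least one and at most $t$ entries.
Suppose that a uniform $\om\in S_n$ contains exactly one member of $\mathcal F$ with probability at least
$1-\delta$. Then there is a row or a column such that, with probability at least $(1-6\delta)/(14t)$,
$\om$ contains a member of $\mathcal F$ with an entry in that row or column.
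\end{cor}

\begin{proof}
If $\om$ contains exactly one member, let $K_\om$ be the set of rows of that member. Otherwise let
$K_\om=\emptyset$. Let $p$ be the largest of the probabilities $P(i\in K_\om)$ and $P(j\in\om(K_\om))$.
For independent $\om$ and $\si$, consider the event that each contains exactly one member, and that these
two members share no row and no column. It has probability at least $1-2\delta-2tp$, and on this event
the two members are different.

Colour the members of $\mathcal F$ red or blue by fair coins. Let $D$ be the part of the above event on
which the member in $\om$ is red and the member in $\si$ is blue. For some colouring, $D$ has probability
at least $(1-2\delta-2tp)/4$. Let $A$ and $B$ be the events of containing a red, respectively a blue,
member. Then $P(A\cap B)\le\delta$, and $\E|K_\om||K_\si|\le tnp$. So \eqref{dualw} gives
$(1-2\delta-2tp)/4\le\delta+3tp$, which is the claim.
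\end{proof}

\subsection{Influences of bounded polynomials}

Let $f$ be a real function on $\{0,1\}^m$ or on $S_n$. A {\em fractional certificate} for $f$ at a point
$x$ is a vector $a$ with non-negative entries such that, for all $y$,
$$|f(x)-f(y)|\le\sum_{i:\,x(i)\ne y(i)}a_i.$$
Its {\em cost} is $\sum_i a_i$. In place of Proposition \ref{reimer} we use the following result
\cite[Theorem 4.3]{T26}. Here $x^e$ denotes $x$ with coordinate $e$ changed.

\begin{prop}[Turturean]\label{tur}
Let $g:\{0,1\}^m\to\{0,1\}$ have a fractional certificate $\lambda^x$ at every $x$, and let
$w_1,\dots,w_m>0$. Then
$$\sum_{x:\,g(x)=1,\ g(\bar x)=0}\Big(\sum_e w_e\lambda^x_e\lambda^{\bar x}_e\Big)^{-1}
\le\sum_e\frac{|\{x:g(x)=1,\ g(x^e)=0\}|}{w_e}.$$
\end{prop}

Following \cite{T26}, we integrate this over level sets. Let $F$ be a real function on the cube with
fractional certificates $\lambda^x$, and put $W(x)=\sum_e w_e\lambda^x_e\lambda^{\bar x}_e$. If $t$ is not
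a value of $F$, the indicator of $\{F>t\}$ has the fractional certificates $\lambda^x/|F(x)-t|$. Apply
Proposition \ref{tur} to it and integrate over $t$, using $\int_u^v(v-t)(t-u)\,dt=(v-u)^3/6$. For uniform
$x$, and with $0/0=0$, we obtain
\begin{equation}\label{turreal}
\E\,\frac{|F(x)-F(\bar x)|^3}{W(x)}\le6\sum_e\frac{\E|F(x)-F(x^e)|}{w_e}.
\end{equation}

We also need cheap fractional certificates on $S_n$. On the cube they were found by Agarwal and
Ben-David, by a method of Anshu, Ben-David and Kundu based on Chebyshev polynomials; see \cite{T26} for
an account. We use the same method. The additional difficulty is that overlapping changes to a
permutation must be combined into a permutation, and pairings take care of this too.

\begin{prop}\label{cert}
Every $f:S_n\to[0,1]$ of degree at most $d$ has, at every $\om$, a fractional certificate of cost at most
$45d^2$.
\end{prop}

\begin{proof}
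By linear programming duality, the least cost equals the maximum of
$\sum_{\tau\neq\mathrm{id}} z_\tau|f(\om\tau)-f(\om)|$ over all $z\ge0$ with
$\sum_{\tau:\,\tau(i)\ne i}z_\tau\le1$ for every $i$. The maximum is attained at a rational point $z$. Let
$m$ be a common denominator, and form a list $\tau_1,\dots,\tau_N$ in which each $\tau$ appears $mz_\tau$
times. Each $i$ is moved by at most $m$ members of the list. Factor $\tau_h=\al_h\be_h$ as in Section
\ref{sect-measure}. The involutions $\al_h$ and $\be_h$ move only points that are moved by $\tau_h$.

For $c\in\{0,1,\dots,N\}^n$, let $\al_c$ be the involution which exchanges $i$ and $i'$ precisely when
$c_i=c_{i'}=h$ and $\al_h(i)=i'$ for some $h\ge1$. Define $\be_c$ in the same way. To find
$\al_c\be_c(i)$ it is enough to read at most three coordinates of $c$, one after the other: first $c_i$,
and then, if $c_i=h\geq 1$, those at $\be_h(i)$ and at $\al_h\be_c(i)$. Hence $f(\om\al_c\be_c)$ is a linear
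combination of functions which each depend on at most $3d$ coordinates of $c$.

Let $r=\lceil\pi\sqrt m/2\rceil$, let $\mathcal T_r$ be the Chebyshev polynomial of degree $r$, and put
$$p(s)=\tfrac12\Big(1-\mathcal T_r\big(1-2s\sin^2\tfrac{\pi}{2r}\big)\Big).$$
Then $p(0)=0$ and $p(1)=1$. Also $0\le p\le1$ on $[0,m]$, because $m\sin^2(\pi/2r)\le1$.

Given $y\in\{0,1\}^N$, let $s_i$ be the sum of $y_h$ over those $h$ for which $\tau_h$ moves $i$. Choose
$c_1,\dots,c_n$ independently: $c_i$ equals each such $h$ with probability $y_h\,p(s_i)/s_i$, and equals
$0$ with probability $1-p(s_i)$. Since $p(s)/s$ is a polynomial, these probabilities are polynomials in
$y$ of degree at most $r$. So $G(y)=\E f(\om\al_c\be_c)$ has degree at most $3dr$ and takes values in
$[0,1]$. Moreover $G(0)=f(\om)$, and $G(e_h)=f(\om\tau_h)$ for the $h$th unit vector $e_h$.

Extend $G$ multilinearly to $[0,1]^N$. For $Y\subset[N]$, the polynomial
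$t\mapsto G(t\sum_{h\in Y}e_h)$ maps $[0,1]$ into $[0,1]$. By Markov's inequality for polynomials, its
derivative at $0$, which is $\sum_{h\in Y}(G(e_h)-G(0))$, has absolute value at most $(3dr)^2$. Treating
the positive and the negative differences separately, we get
$$\sum_\tau z_\tau|f(\om\tau)-f(\om)|=\frac1m\sum_h|G(e_h)-G(0)|\le\frac{18d^2r^2}{m}.$$
As $m\to\infty$ through common denominators, the right side tends to $9\pi^2d^2/2\le45d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infl}]
Write $V=\Var(f)$ and $\kappa=45d^2$, and let $M$ be the largest influence of a row or a column. Choose
fractional certificates $a^\om$ of cost at most $\kappa$, and put $b^\om_j=a^\om_{\om^{-1}(j)}$. Let
$h_n=1+\frac12+\dots+\frac1n$, and put
$$\eta=\kappa h_n/n,\qquad u_i=\E a_i^\om+\eta,\qquad v_j=\E b_j^\om+\eta.$$
For a pair $e=\{i,i'\}$ of $\be$, and for a pair $e=\{j,j'\}$ of $\ga$, define respectively
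$$w_e=\frac1{u_i+u_{i'}},\quad\lambda^\om_e=a^\om_i+a^\om_{i'},\qquad\text{and}\qquad
w_e=\frac1{v_j+v_{j'}},\quad\lambda^\om_e=b^\om_j+b^\om_{j'}.$$
By \eqref{local}, applied to single rows, $\lambda^{T(x)}$ is a fractional certificate for $f\circ T$ at
$x$. The weights $w_e$ do not depend on $x$. So we can apply \eqref{turreal} in each cube and average
using \eqref{resample}. With $W=\sum_e w_e\lambda^\om_e\lambda^\si_e$, this gives
\begin{equation}\label{aa1}
\E\,\frac{|f(\om)-f(\si)|^3}{W}\le6\Big(\sum_i u_iI_i(f)+\sum_j v_jJ_j(f)\Big).
\end{equation}
For the right side we used that $\be$ and $\ga$ are each independent of $\om$ and contain a given pair
with probability at most $1/n$.

Since $I_i(f)\le\E(a^\om_i+a^\om_{i'})$, we have $\sum_iI_i(f)\le2\kappa$, and likewise
$\sum_jJ_j(f)\le2\kappa$. Both sums are also at most $nM$. So the right side of \eqref{aa1} is at most
$$12\kappa\big(M+h_n\min(M,2\kappa/n)\big).$$

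Next we bound $\E W$. The pairs of $\be$ contribute at most
$$\sum_i\frac{a^\om_ia^\si_i}{u_i}+\frac1{2\eta}\sum_i a^\om_i\,a^\si_{\be(i)}$$
to $W$. As $\om$ and $\si$ are independent, the first sum has expectation at most $\kappa$. Let $\ell_i$
be the length of the cycle of $\om^{-1}\si$ through $i$. By Proposition \ref{measure}(iii), the
expectation of $a^\si_{\be(i)}$ given $(\om,\si)$ is at most $\kappa/\ell_i$. Given $\om$, the length
$\ell_i$ is uniform on $[n]$. So the second term has expectation at most
$\kappa^2h_n/(2\eta n)=\kappa/2$. The same argument applies to the pairs of $\ga$, and hence
$\E W\le3\kappa$.

Because $f$ takes values in $[0,1]$, we have $\E|f(\om)-f(\si)|^{3/2}\ge2V$. By the Cauchy--Schwarz
inequality, the left side of \eqref{aa1} is therefore at least $4V^2/(3\kappa)$. We conclude that
$$V^2\le9\kappa^2\big(M+h_n\min(M,2\kappa/n)\big).$$
If $36\kappa^3h_n/n\le V^2$, this gives $M\ge V^2/(18\kappa^2)$. Otherwise $h_n\le2\sqrt n$ implies
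$\sqrt n\le72\kappa^3/V^2$, so that $h_n\le C\log(d/V)$ for an absolute constant $C$ (note that
$V\le1/4$). In that case we use $M\ge V^2/(18\kappa^2h_n)$. The theorem follows in both cases.
\end{proof}

\subsection{Some questions that remain}

We expect that \eqref{lower} is the worst case, so that Theorem \ref{main} holds with $q_n(k,l)^{-1}$ for
all $k$ and $l$. The square appears in our proof because each entry of the permutation is attached to two
switches, one for its row and one for its column. Removing it seems to require something other than an
average of Reimer's lemma over cubes of this kind. It would also be interesting to know whether the
factor $1-3kl/n$ in Theorem \ref{dual} can be dropped.

\end{document}
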